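# A short proof of the Rényi formula for the quantization dimension, with an exact formula for the lower dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer, Niemann and Zhu proved that the upper quantization dimension of a compactly supported probability measure is a Rényi dimension, and they bounded the lower quantization dimension from both sides. We derive their whole theorem from one cycle of three counting inequalities and the root test. The argument needs no coarse multifractal formalism, no dual partition problem and no selection of separated cubes. It treats the upper and lower dimensions simultaneously, and it shows that their upper bound for the lower dimension is always an equality.

## 1. Introduction

### Definitions

Let $\nu$ be a compactly supported Borel probability measure on $\mathbb R^d$. Write $\log$ for the logarithm to base 2, and $\log^+x=\log\max\{1,x\}$. The quantization errors of order $r>0$ and of order $0$ are

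$$
e_{n,r}=\inf_{1\le\#A\le n}\Big(\int \operatorname{dist}(x,A)^r\,d\nu\Big)^{1/r},
\qquad
e_{n,0}=\inf_{1\le\#A\le n}\exp\int\ln \operatorname{dist}(x,A)\,d\nu ,
$$

where $A\subset\mathbb R^d$. They are non-increasing in $n$ and tend to $0$ by compactness. The lower and upper quantization dimensions are

$$
\underline D_r=\liminf_{n\to\infty}\frac{\log n}{-\log e_{n,r}},
\qquad
\overline D_r=\limsup_{n\to\infty}\frac{\log n}{-\log e_{n,r}},
$$

where the quotient is $0$ if $e_{n,r}=0$. They do not depend on the norm, and we use the maximum norm.

A *cube of level* $k\ge0$ is a set $\prod_{i=1}^d(j_i2^{-k},(j_i+1)2^{-k}]$ with $j\in\mathbb Z^d$. Let $\mathcal D_k$ be the finite set of level-$k$ cubes of positive mass, and let $\mathcal D=\bigcup_k\mathcal D_k$. The $L^q$-spectrum and its critical parameter are

$$
\beta(q)=\limsup_{k\to\infty}\frac1k\log\sum_{Q\in\mathcal D_k}\nu(Q)^q\quad(q\ge0),
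\qquad
q_r=\inf\{q>0:\beta(q)<rq\}.
$$

The Rényi dimension at $q\ne1$ is $\overline{\mathfrak R}(q)=\beta(q)/(1-q)$.

Fix $r>0$, and give $Q\in\mathcal D_k$ the *weight*

$$
w(Q)=2^{-kr}\nu(Q).
$$

For a threshold $t>0$, call $Q$ *heavy* if $w(Q)\ge t$ and *light* otherwise. Let $N_k(t)$ be the number of heavy cubes of level $k$. Let $M(t)$ be the least number of disjoint light cubes of total mass one.

The *lower and upper exponents* of a function $f(t)$ are the lower and upper limits of $\log f(t)/\log(1/t)$ as $t\downarrow0$. The *partition entropies* $\underline h_r$ and $\overline h_r$ are the lower and upper exponents of $M$. The *lower optimized coarse multifractal dimension* is

$$
\underline F_r=\sup_{\alpha>0}\ \liminf_{k\to\infty}\frac{\log^+N_k(2^{-\alpha k})}{\alpha k},
$$

and $\overline F_r$ is defined in the same way with $\limsup$.

These are the quantities of [KNZ]. There the support is first rescaled into $(0,1]^d$, and our $M(t)$ is written $\mathcal M_{\nu,r}(1/t)$. We do not need the rescaling.

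### The result

**Theorem.** *Let $\nu$ be a compactly supported Borel probability measure on $\mathbb R^d$. For every $r>0$ we have $\underline F_r\le\underline h_r\le\overline h_r=q_r<1$ and*

$$
\frac{r\underline F_r}{1-\underline F_r}\ \le\ \underline D_r\ \overset{(*)}{=}\ \frac{r\underline h_r}{1-\underline h_r}\ \le\ \overline D_r\ =\ \frac{rq_r}{1-q_r}.
$$

*If $\sup_{0<q<1}\beta(q)>0$, then $\overline D_r=\overline{\mathfrak R}(q_r)$ for every $r>0$. Otherwise $\underline D_r=\overline D_r=0$ for every $r\ge0$.*

### What was known

With "$\le$" in place of $(*)$, this is the main theorem of Kesseböhmer, Niemann and Zhu [KNZ, Theorem 1.1], together with identities stated alongside it. Kesseböhmer and Niemann later developed the underlying partition theory abstractly [KN2] and treated negative orders [KN3]. For $r>0$, the statement in [KN3] again gives only bounds for $\underline D_r$. Their recent paper [KN4] determines both dimensions at order zero, under a polynomial bound on the mass of balls, and refers to [KNZ] for positive orders.

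The only earlier proof of the full theorem that I know is that of [KNZ]. It imports three results from [KN1], now also available in [KN2]:

- growth estimates for adaptive partitions [KNZ, Proposition 3.1];
- the exponents of a dual min–max partition problem [KNZ, Proposition 3.3];
- the coarse multifractal identity $\overline F_r=q_r$ [KNZ, Proposition 3.4].

The first two give the upper bounds. For the lower bounds, it extracts separated families of cubes by induction [KNZ, Lemma 4.4]. It then runs one argument for $\overline D_r$ and another for $\underline D_r$, optimizes each over $\alpha$, and applies the third result [KNZ, Proposition 4.5].

### What is new

The earlier lower bounds tie the level $k$ to the threshold by $t=2^{-\alpha k}$, and multifractal analysis is then needed to find a good $\alpha$. We instead fix $t$ and count the heavy cubes of all levels together. We compare this count directly with the first $n$ for which $e_{n,r}^r/n<t$. At every small threshold, these two numbers and $M(t)$ agree up to a factor $O(\log(1/t))$. This has two consequences.

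1. **A simpler proof.** The dual problem, the identity $\overline F_r=q_r$, the separation lemma and the optimization over $\alpha$ all drop out. One argument gives both dimensions. Section 2 is the complete proof, and it uses only the root test and elementary convexity.
2. **A stronger theorem.** To my knowledge the equality $(*)$ is new. It shows that the quantization dimension of order $r$ exists if and only if $\underline h_r=\overline h_r$. The "only if" direction was noted in [KNZ, Remark 1.8].

The individual counting devices have precedents. Splitting heavy cubes goes back to Birman and Solomjak [BS]. Placing a point in each light cube, and bounding the error from below by cubes far from $A$, are both used in [KNZ]. Counting near and far heavy cells is familiar from $k$-median clustering [FS, BFLSY]. The logarithmic bound on the depth of heavy cubes is used at order zero in [KN4]. The description of $q_r$ as a convergence exponent appears in [KNZ, KN2].

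## 2. Proof of the theorem

Fix $r>0$ and write $e_n=e_{n,r}$. Let $\varphi(s)=rs/(1-s)$, which is continuous and increasing on $[0,1)$. Put

$$
N(t)=\sum_{k\ge0}N_k(t),
\qquad
K(t)=\min\{n\ge1:\ e_n^r<nt\}.
$$

Both functions are non-increasing in $t$.

### Step 1. Three counting inequalities

**Lemma.** *Let $0<t\le\min_{Q\in\mathcal D_0}\nu(Q)$ and $L(t)=1+r^{-1}\log(1/t)$. Then*

$$
K(t)\ \le\ M(t)\ \le\ 2^dN(t)\ \le\ 8^dL(t)\,K(t).
$$

*Proof.* A heavy cube of level $k$ has $2^{-kr}\ge t$. So at most $L(t)$ levels contain heavy cubes, and $N(t)<\infty$.

*Middle inequality.* Start with $\mathcal D_0$, all of whose cubes are heavy. As long as a heavy cube remains, replace it by its children of positive mass. The process ends with disjoint light cubes of total mass one. Each is a child of a heavy cube, so $M(t)\le2^dN(t)$.

*Left inequality.* Take $m=M(t)$ disjoint light cubes of total mass one, and choose a point in each. A cube of level $k$ has diameter $2^{-k}$, so $e_m^r$ is at most the sum of the $m$ weights. This sum is less than $mt$, so $K(t)\le m$.

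*Right inequality.* Let $n=K(t)$. Choose $A$ with $\#A\le n$ and

$$
\int\operatorname{dist}(x,A)^r\,d\nu<nt .
$$

Fix a level $k$. An open ball of radius $2^{-k}$ meets at most $3^d$ cubes of this level. Hence at most $3^dn$ of them contain a point at distance less than $2^{-k}$ from $A$. Every other heavy cube $Q$ of level $k$ contributes at least $2^{-kr}\nu(Q)\ge t$ to the integral, so there are fewer than $n$ of those. Thus $N_k(t)\le(3^d+1)n\le4^dn$. Summing over the levels gives $N(t)\le4^dL(t)n$. ∎

Since $\log L(t)=o(\log(1/t))$, the lemma gives:

$$
K,\ M\text{ and }N\text{ all have lower exponent }\underline h_r\text{ and upper exponent }\overline h_r. \tag{1}
$$

Moreover, the exponents of $f=K$ or $f=N$ can be computed along any sequence $t_n\downarrow0$ with $\log t_{n+1}/\log t_n\to1$. Indeed, for large $n$ and $t_{n+1}\le t\le t_n$, monotonicity gives

$$
\frac{\log f(t_n)}{\log(1/t_{n+1})}\le\frac{\log f(t)}{\log(1/t)}\le\frac{\log f(t_{n+1})}{\log(1/t_n)}. \tag{2}
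$$

Taking $t_k=2^{-\alpha k}$ and using $N_k\le N$, we obtain $\underline F_r\le\underline h_r$.

### Step 2. The upper exponent is $q_r$

Since $\beta$ is non-increasing, the definition of $q_r$ gives

$$
\beta(q)>rq\ \text{ for }0<q<q_r,
\qquad
\beta(q)<rq\ \text{ for }q>q_r. \tag{3}
$$

For $q>0$, evaluate $S(q)=\sum_{Q\in\mathcal D}w(Q)^q$ by levels, and also by writing $w(Q)^q=\int_0^{w(Q)}qt^{q-1}dt$:

$$
S(q)=\sum_{k\ge0}2^{-krq}\sum_{Q\in\mathcal D_k}\nu(Q)^q=q\int_0^1N(t)\,t^{q-1}\,dt .
$$

By (3) and the root test, $S(q)$ is infinite for $0<q<q_r$ and finite for $q>q_r$. By (1), the integral is finite for $q>\overline h_r$, so $q_r\le\overline h_r$. Conversely, $N(t)\le S(q)t^{-q}$ gives $\overline h_r\le q$ for every $q>q_r$. Hence $\overline h_r=q_r$.

The function $\beta$ is convex by Hölder's inequality, and $\beta(0)\le d$, $\beta(1)=0$. Therefore $0\le\beta(q)\le d(1-q)$ on $[0,1]$, and $q_r\le d/(d+r)<1$.

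### Step 3. Both quantization dimensions

Fix $s\in(0,1)$ and put $t_n=n^{-1/s}$. For every $n\ge2$ with $e_n<1$,

$$
\frac{\log K(t_n)}{\log(1/t_n)}\le s
\iff K(t_n)\le n
\iff e_n^r<n^{1-1/s}
\iff \frac{\log n}{-\log e_n}<\varphi(s).
$$

The middle equivalence holds because $e_n^r/n$ is non-increasing. The other two are rearrangements.

By (1) and (2), the leftmost quotient has lower limit $\underline h_r$ and upper limit $\overline h_r$, whatever the value of $s$. So for either of the pairs $(h,D)=(\underline h_r,\underline D_r)$ and $(h,D)=(\overline h_r,\overline D_r)$,

$$
s>h\ \Longrightarrow\ D\le\varphi(s),
\qquad
s<h\ \Longrightarrow\ D\ge\varphi(s).
$$

Letting $s\to h$ gives $D=\varphi(h)$. (If $h=0$, use the first implication and $D\ge0$.) Applying $\varphi$ to $\underline F_r\le\underline h_r\le\overline h_r=q_r$ now gives the displayed chain of the theorem.

### Step 4. The two cases

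Suppose $\beta(p)>0$ for some $p\in(0,1)$. Then $\beta(q)\ge\beta(p)>rq$ for small $q>0$, so $0<q_r<1$. The finite convex function $\beta$ is continuous on $(0,1)$, so (3) gives $\beta(q_r)=rq_r$. Thus $\overline D_r=\varphi(q_r)=\overline{\mathfrak R}(q_r)$.

Otherwise $\beta=0$ on $(0,1)$. Then $q_r=0$, and both dimensions vanish for every $r>0$. Jensen's inequality gives $e_{n,0}\le e_{n,1}$, so they also vanish for $r=0$. This completes the proof. ∎

## 3. Complements

Nothing in this section is used in the proof above.

**The identity $\overline F_r=q_r$.** This identity is recorded alongside the main theorem in [KNZ] and is part of the restatement in [KN3], so we include a proof. The inequality $\overline F_r\le\overline h_r=q_r$ follows from $N_k\le N$ and (1).

For the converse, fix $q>\overline F_r$, $\varepsilon>0$ and an integer $J\ge d/(q\varepsilon)$. For all large $k$ we have $N_k(2^{-j\varepsilon k})\le2^{qj\varepsilon k}$ for $j=1,\dots,J$. Sorting the cubes by weight gives

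$$
\sum_{Q\in\mathcal D_k}w(Q)^q
\le \#\mathcal D_k\,2^{-qJ\varepsilon k}+\sum_{j=1}^JN_k(2^{-j\varepsilon k})\,2^{-q(j-1)\varepsilon k}
\le \#\mathcal D_0+J\,2^{q\varepsilon k}.
$$

Hence $\beta(q)-rq\le q\varepsilon$. Letting $\varepsilon\downarrow0$ and using (3), we get $q\ge q_r$. Thus $\overline F_r\ge q_r$.

**The bound through $\underline F_r$ cannot give $(*)$.** Choose $E\subset\{1,2,\dots\}$ such that $\sigma(k)=\#(E\cap[1,k])$ satisfies

$$
0<a=\liminf_{k\to\infty}\frac{\sigma(k)}k<b=\limsup_{k\to\infty}\frac{\sigma(k)}k .
$$

Let $\nu$ be the law of $\sum_{j\in E}\xi_j2^{-j}$, where the $\xi_j$ are independent and uniform on $\{0,1\}$. This standard Cantor-type measure has no atoms. So $\mathcal D_k$ consists of $2^{\sigma(k)}$ intervals, each of weight $t_k=2^{-\sigma(k)-rk}$, and

$$
2^{\sigma(k)}\le N(t_k)\le(k+1)2^{\sigma(k)}.
$$

By (1) and (2), $\underline h_r=a/(a+r)$. The theorem gives $\underline D_r=a$.

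If $\alpha<b+r$, then $N_k(2^{-\alpha k})=0$ for infinitely many $k$. If $\alpha\ge b+r$, the lower limit in the definition of $\underline F_r$ is at most $a/\alpha$. Hence $\underline F_r\le a/(b+r)<\underline h_r$. The first inequality in the displayed chain of the theorem is therefore strict for this measure.

**The logarithm in the lemma is necessary.** For a point mass and $0<t\le1$, we have $K(t)=1$ and $N(t)=\lfloor L(t)\rfloor$.
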